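# The Erdős–Simonovits inequality for trees: the threshold is $k^2/\pi$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Erdős–Simonovits inequality says that $t(P_m,G)^k\ge t(P_k,G)^m$ for odd $m\ge k$, where $P_k$ is the path with $k$ edges and $k$ is odd. We prove that the longer path can be replaced by an arbitrary tree with $m\ge N(k)$ edges, and that the optimal threshold is $N(k)=(1/\pi+o(1))k^2$. Paths of odd length are the only connected graphs dominated in this way by all large trees. We also prove the inequality for every tree whose unbranched segments have average length at least $k$. The original theorem is the case of one segment.

## 1. Introduction

Let $t(H,G)=\hom(H,G)/|G|^{|H|}$, where $|G|$ is the number of vertices of $G$. For graphs $H,F$ with at least one edge, write $H\succcurlyeq F$ if
$$t(H,G)^{e(F)}\ge t(F,G)^{e(H)}\quad\text{for every graph }G.$$
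Let $w_k(G)$ be the number of walks of length $k$ in $G$, divided by $|G|$. For a tree $H$ with $m$ edges, $H\succcurlyeq P_k$ says that
$$\hom(H,G)\ge |G|\,w_k(G)^{m/k}\quad\text{for every }G.$$

### Previous results

Erdős and Simonovits [5] recorded Godsil's proof that $P_m\succcurlyeq P_k$ for even $m\ge k$. They conjectured the same when $m\ge k$ are both odd. Sağlam [7] proved this, and Blekherman and Raymond [2] gave a short proof based on work of Kopparty and Rossman [6].

Such inequalities between paths are now well understood. Blekherman and Raymond [3] described all pure binomial inequalities between walk counts. Wilson [10] gave an explicit criterion in the homogeneous case. Stoner [9] and Blekherman, Raymond, Razborov and Wei [4] found the density domination exponent of every pair of paths.

Much less is known when the longer path is replaced by a tree. For odd $k$, define
$$N(k)=\min\{N\ge 1:\ H\succcurlyeq P_k\text{ for every tree $H$ with at least $N$ edges}\}.$$
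Sidorenko's theorem for trees [8] says that $N(1)=1$. Behague, Crudele, Noel and Simbaqueba [1] proved that $N(3)=3$, and determined $\succcurlyeq$ on trees with at most eight vertices. Their examples also show that $N(k)>k$ for $k\ge7$. As we recall it, the finiteness of $N(k)$ is posed as a conjecture at the end of [1]. We know of no earlier proof of finiteness for any odd $k\ge5$.

### New results

**Theorem 1.** *$N(k)$ is finite for every odd $k$, and*
$$N(k)=\frac{k^2}{\pi}+O(k^{5/3}\log k).$$
*Moreover, for every odd $k\ge5$,*
$$\frac{k(k-2)}{\pi}<k\left\lceil\frac1{2\sin\frac{\pi}{2k-4}}\right\rceil\le N(k)\le k(4k-9).$$

A *node* of a tree is a vertex whose degree is not $2$. Cutting the tree at its nodes divides it into paths, called *segments*. A tree is *balanced* if its two colour classes have the same size.

**Theorem 2.** *Let $H$ be a tree with $m\ge1$ edges, $s$ segments and $L$ leaves. Then $H\succcurlyeq P_k$ in each of the following cases.*

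*(a) $m\ge sk$, and either $k$ is odd or $H$ is not balanced.*

*(b) $k\ge3$ is odd and $L\ge2k-2$.*

The case $s=1$ of (a) is exactly the theorem of [7, 2] together with Godsil's theorem.

**Corollary 3.** *A connected graph $F$ with at least one edge satisfies $H\succcurlyeq F$ for all sufficiently large trees $H$ if and only if $F$ is a path of odd length.*

We use the entropy method of Kopparty and Rossman, as do [1, 2]. It reduces the problem to an optimisation over homomorphisms $H\to P_k$, recalled in Section 2. Our contribution is the analysis of this optimisation for arbitrary trees. Section 3 proves Theorem 2. Section 4 proves the lower bound and Corollary 3. Sections 5 and 6 prove the asymptotically matching upper bound.

## 2. Reduction to maps into a path

Call the vertices $0,\dots,k$ of $P_k$ *sites*, and call $1,\dots,k-1$ *inner* sites. Edge $i$ is $\{i-1,i\}$.

A *landscape* consists of nonnegative reals $Y_0,\dots,Y_k$ and $b_1,\dots,b_k$, together with an index $r$ such that $b_r=0$. Put
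$$S_-=Y_0+\sum_{i<r}b_i,\qquad S_+=Y_k+\sum_{i>r}b_i,\qquad S=S_-+S_+.$$
Reflecting the path interchanges $S_-$ and $S_+$.

Give each vertex $x$ of a tree $H$ the *weight* $2-\deg x$. For a homomorphism $\varphi:H\to P_k$, define
$$\operatorname{cost}(\varphi)=\sum_{x\in V(H)}(2-\deg x)Y_{\varphi(x)}+\sum_{e\in E(H)}b_{\varphi(e)}.$$
The *weight at a site* is the total weight of the vertices mapped there. The *load* of an edge of $P_k$ is the number of edges mapped to it.

**Lemma 4.** *Let $H$ be a tree with $m\ge1$ edges. If every landscape admits a homomorphism $H\to P_k$ of cost at most $(m/k)S$, then $H\succcurlyeq P_k$.*

*Proof.* We may assume that $G$ has an edge. Let $(X_0,\dots,X_k)$ be uniformly distributed on the walks of length $k$ in $G$. This is a Markov chain. Write $h$ for entropy, let $I_i$ be the mutual information of $X_{i-1}$ and $X_i$, and put
$$Y_v=\tfrac12\big(\log|G|-h(X_v)\big)\ge0,\qquad a_i=I_i+Y_{i-1}+Y_i.$$
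Choose $r$ minimising $a_r$, and set $b_i=a_i-a_r$. This defines a landscape. Since $\log\hom(P_k,G)=\sum_v h(X_v)-\sum_iI_i$,
$$-\log t(P_k,G)=Y_0+Y_k+\sum_i a_i=ka_r+S.$$

Given $\varphi:H\to P_k$, form the $H$-indexed Markov chain $(Z_x)$ in which $(Z_x,Z_y)$ has the law of $(X_{\varphi(x)},X_{\varphi(y)})$ for each edge $xy$. It is a random homomorphism $H\to G$. Its entropy is $\sum_xh(X_{\varphi(x)})-\sum_eI_{\varphi(e)}$, and this is at most $\log\hom(H,G)$. Hence
$$-\log t(H,G)\le\sum_x2Y_{\varphi(x)}+\sum_eI_{\varphi(e)}=ma_r+\operatorname{cost}(\varphi).$$
For a suitable $\varphi$, the right side is at most $\frac mk(ka_r+S)$. ∎

For lower bounds we use the following known result. It is the necessary condition of [1, Section 2], derived there from [6], written in primal form by linear programming duality.

**Lemma 5** ([1, 6]). *If $H\succcurlyeq F$, then there is a random homomorphism $\varphi:H\to F$ such that*
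$$\mathbb E|\varphi^{-1}(e)|=\frac{e(H)}{e(F)}\quad(e\in E(F)),\qquad \mathbb E|\varphi^{-1}(v)|\le\frac{e(H)}{e(F)}\quad(v\in V(F)).$$

The degrees of the vertices mapped to $v$ add up to the total load of the edges at $v$. So this random homomorphism satisfies
$$\mathbb E\sum_{x:\,\varphi(x)=v}(2-\deg x)\le(2-\deg_Fv)\frac{e(H)}{e(F)}.\tag{1}$$

The next lemma uses the idea from [7, 2] of spending surplus length going back and forth on one edge.

**Lemma 6.** *Let $u,v$ be sites, and let $\ell\ge|u-v|$ with $\ell\equiv u-v\pmod 2$. There is a walk of length $\ell$ from $u$ to $v$ that uses each edge other than $r$ at most twice. Moreover:*

1. *If $u,v\le r$, it can be chosen inside $[0,r]$.*
2. *If $u,v\ge r-1$, it can be chosen inside $[r-1,k]$.*
3. *If the closed interval between $u$ and $v$ contains an end of edge $r$, it can be chosen to use each edge other than $r$ at most once.*

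*Proof.* In case 1, go up from $u$ to $\min\{r,(\ell+u+v)/2\}$ and then down to $v$, spending any surplus length on edge $r$. Case 2 is symmetric. In case 3, go directly from $u$ to $v$, spending the surplus on edge $r$. One of the three cases always applies. ∎

## 3. Proof of Theorem 2

Fix a landscape. Let $A,B$ be the colour classes of $H$. The total weight of $A$ is $2|A|-m=|A|-|B|+1$. Only leaves have positive weight, and $L\le2s$.

**Part (a), $H$ not balanced.** Say $|B|>|A|$, so $A$ has total weight at most $0$. Send the nodes in $B$ to $0$ and the nodes in $A$ to $1$. Map each segment using Lemma 6(1). The cost is at most
$$LY_0+2s\sum_{i<r}b_i\le2sS_-.$$
By symmetry, another homomorphism has cost at most $2sS_+$. One of the two has cost at most $sS\le(m/k)S$, and Lemma 4 applies.

**Part (a), $H$ balanced and $k$ odd.** Some segment $Q$ has length at least $k$. Deleting its edges and interior vertices leaves two trees $H_1,H_2$. They contain $s_1$ and $s_2$ segments of $H$, where $s_1+s_2=s-1$.

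With weights computed in $H$, each of $H_1,H_2,A,B$ has total weight $1$. Name the classes so that $H_1\cap B$ has weight $\alpha\ge1$. Then $H_2\cap A$ has weight $\alpha$, while $H_1\cap A$ and $H_2\cap B$ have weight $1-\alpha\le0$. In particular $2\alpha\le L\le2s$.

Send the nodes in $H_1$ to $\{0,1\}$ and the nodes in $H_2$ to $\{k-1,k\}$, with $B$ on even sites. Map the segments in $H_1$, the segments in $H_2$, and $Q$ using cases 1, 2 and 3 of Lemma 6 respectively. The cost is at most
$$s(Y_0+Y_k)+(1+2s_1)\sum_{i<r}b_i+(1+2s_2)\sum_{i>r}b_i.$$
Interchanging $(H_1,B)$ with $(H_2,A)$ gives the same bound with $s_1,s_2$ interchanged. The average of the two bounds is $sS\le(m/k)S$.

**Part (b).** Write $k=2n+1$, so $m\ge L\ge4n\ge k$. Put $Z=k(m-1)$ and $\tau=2m/Z$. Choose edge $i$ of $P_k$ with probability $(m+k)/Z$ if $i$ is even, and $(m-k)/Z$ if $i$ is odd. These probabilities sum to $1$. Map $H$ onto the chosen edge in one of the two possible ways, uniformly at random. Every inner site then has expected weight $\tau$.

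When edge $2j$ is chosen, randomly move some leaves from $2j$ to $2j-2$, and some from $2j-1$ to $2j+1$. No two leaves are adjacent, so the map remains a homomorphism. Arrange that the unconditional expected numbers of these moves are $(n+1-j)\tau$ and $j\tau$ respectively. This is possible because
$$n\tau\le\frac{m+k}{Z}\cdot\frac L2.$$

Now every inner site has expected weight $0$, and each end site has expected weight $(m-k)/Z+n\tau=1$. The expected loads of the even and odd edges are
$$\frac{m(m+k)}Z-(n+1)\tau=\frac mk,\qquad \frac{m(m-k)}Z+n\tau=\frac mk.$$
The expected cost is therefore $Y_0+Y_k+\frac mk\sum_i b_i\le\frac mkS$. ∎

Every tree with an edge has $s\le2L-3$. So for odd $k\ge3$, a tree not covered by (b) has $s\le4k-9$. Part (a) now gives
$$N(k)\le k(4k-9).\tag{2}$$

## 4. The lower bound

Let $k=2n+1\ge5$, and put
$$\gamma=\frac{\pi}{k-2},\qquad\lambda=\frac1{2\sin(\gamma/2)},\qquad p=\lceil\lambda\rceil-1,\qquad m=(p+1)k-1.$$
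Take a path $y,u,\dots,u',y'$ with $m-4p\ge4$ edges. At each of $u,u'$ attach $p$ pendant paths of length $2$, and call their far ends *tips*. The resulting tree $H$ has $m$ edges. The vertices $u,u'$ have weight $-p$. The tips and $y,y'$ have weight $1$, and all other vertices have weight $0$.

Suppose that $H\succcurlyeq P_k$, and take $\varphi$ from Lemma 5. After reflecting it with probability $1/2$, we may assume its law is invariant under reflection. By (1), every inner site has expected weight at most $0$. Put
$$a(v)=\Pr(\varphi(u)=v)+\Pr(\varphi(u')=v),\qquad x_j=a(2j)\quad(0\le j\le n).$$
By reflection invariance, $a(2i+1)=x_{n-i}$.

Fix $1\le j\le n-1$. Consider the total weight that $u$, $y$ and the $p$ tips belonging to $u$ place on the inner sites $\{2j,2j+2,\dots,2n\}$.

- If $\varphi(u)$ is odd and at least $2j+1$, this weight is $1$.
- If $\varphi(u)$ is even and greater than $2j$, it is $0$.
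- If $\varphi(u)=2j$, it is at least $-p$.
- If $\varphi(u)<2j$, it is at least $0$.

The same holds for $u'$. Taking expectations gives
$$p\,x_j\ge x_0+x_1+\dots+x_{n-j}.\tag{3}$$

For $1\le j\le n-1$ let $z_j=\cos((j-\frac12)\gamma)$. Since $(n-\frac12)\gamma=\pi/2$, these numbers are positive, and
$$\sum_{j=1}^{n-i}z_j=\frac{\sin((n-i)\gamma)}{2\sin(\gamma/2)}=\lambda z_i\qquad(1\le i\le n-1).$$
Multiply (3) by $z_j$ and sum over $j$:
$$p\sum_{j=1}^{n-1}z_jx_j\ \ge\ x_0\sum_{j=1}^{n-1}z_j+\lambda\sum_{i=1}^{n-1}z_ix_i.$$
As $p<\lambda$, we get $x_0=\dots=x_{n-1}=0$. Thus $\varphi(u),\varphi(u')\in\{1,k-1\}$ almost surely.

It follows that the inner sites $3$ and $k-3$ never receive a vertex of negative weight. Hence they never receive a tip. So each tip is mapped to the same site as the vertex $u$ or $u'$ to which it belongs.

The $4p$ attached edges and the four path edges at $u,u'$ are therefore all mapped to the edges $1,2,k-1,k$. This gives $4p+4\le4m/k$, contradicting the choice of $m$. Hence $H\not\succcurlyeq P_k$, and
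$$N(k)\ge k\lceil\lambda\rceil>k(k-2)/\pi.\tag{4}$$

**Proof of Corollary 3.** Paths of odd length have the stated property by (2) and $N(1)=1$. Conversely, suppose $P_m\succcurlyeq F$ for some odd $m$. The weights of $P_m$ are nonnegative and sum to $2$. By (1), $F$ has maximum degree at most $2$ and has a vertex of degree $1$, so $F=P_k$ for some $k$. Again by (1), both ends of $P_m$ are mapped into $\{0,k\}$. Their images have opposite parity, so $k$ is odd. ∎

## 5. Rooted trees with a free root

For the rest of the proof, fix $k=2n+1\ge3$ and a landscape. In this section we bound the cost of a small rooted tree when its root may be placed anywhere. Section 6 shows how to use such placements inside a large tree.

In a rooted tree $T$ with root $o$, a *leaf* is a vertex without children. Give $x$ the weight
$$\omega(x)=1-(\text{number of children of }x).$$
These weights sum to $1$. Define the cost of $\varphi:T\to P_k$ as before, using the weights $\omega$. Its *$Y$-part* is
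$$\sum_x\omega(x)Y_{\varphi(x)}=Y_{\varphi(o)}+\sum_{x\ne o}\big(Y_{\varphi(x)}-Y_{\varphi(\operatorname{parent}x)}\big).\tag{5}$$
Let $U_T(v)$ be the least cost subject to $\varphi(o)=v$, and put
$$D(T)=\min_{v\text{ even}}U_T(v)+\min_{v\text{ odd}}U_T(v).$$
Since $k$ is odd, $\varphi$ and its reflection $\bar\varphi=k-\varphi$ put the root on sites of opposite parity. Therefore
$$D(T)\le\operatorname{cost}(\varphi)+\operatorname{cost}(\bar\varphi).\tag{6}$$
Set
$$\Lambda=\frac1{2\sin\frac{\pi}{2k+4}}=\frac k\pi+O(1).$$

**Proposition 7.** *For every rooted tree $T$ with $t$ edges and every integer $1\le J\le n$,*
$$D(T)\le\Big(\Lambda+42J+\frac{18t}J\Big)S.$$

*Proof.* If $t=0$, then $D(T)\le Y_0+Y_k\le S$. Assume $t\ge1$. Name the colour classes so that $\omega(B)=\alpha\ge1$ and $\omega(A)=1-\alpha$. Let $\ell_A,\ell_B$ be their numbers of leaves. Note that $\ell_B\ge\alpha$.

**Step 1: the case where $\ell_B\ge3J$, or where $\alpha\ge2$ and $\ell_A\ge3J$.**

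Choose $j\in\{1,\dots,J\}$ uniformly and map $T$ onto $\{2j-1,2j\}$. Put $B$ at $2j$ with probability $\alpha/(2\alpha-1)$, and put $A$ there otherwise. Given $j$, the expected weight is $1$ at site $2j$ and $0$ at site $2j-1$.

The class $B$ is at $2j$ with probability at least $1/2$. If $\alpha\ge2$, the class $A$ is there with probability at least $1/3$. So, given $j$, the expected number of leaves at $2j$ is at least $J$. Randomly move leaves from $2j$ to $2j-2$, so that the conditional expected number moved is $J-j+1$.

The expected weight is now $1$ at site $0$ and $0$ at every other site. Given $j$, only edges $2j-1$ and $2j$ are used, so every expected load is at most $t/J$. By (6), and since $t\ge 3J$,
$$D(T)\le Y_0+Y_k+\frac{2t}J\sum_ib_i\le\frac{2t}JS.$$

We may therefore assume from now on that
$$\ell_B<3J,\qquad\text{and either }\alpha=1\text{ or }\ell_A<3J.\tag{7}$$

**Step 2: a decomposition of $T$.**

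A *fork* is a vertex of $B$ with at least two children. A *terminal* is a leaf in $B$ or a child of a fork. Since $\omega(B)\ge1$, we have $\sum_{x\text{ fork}}|\omega(x)|\le\ell_B$. A fork $x$ has at most $2|\omega(x)|$ children, so there are at most $3\ell_B$ terminals.

Let $K$ be the union of the paths from the root to the terminals. It has at most $3\ell_B$ leaves. Every vertex of $B\cap K$ has all its children in $K$. Every vertex of $B\setminus K$ has exactly one child.

Consequently the edges outside $K$ are partitioned into *links*. A link is the two-edge path formed by a vertex of $B\setminus K$, its parent (the *top*) and its child (the *bottom*). The top and bottom lie in $A$. One link is *directly below* another if its top is the other's bottom.

A link has *height* $1$ if its bottom is a leaf. Otherwise its height is one more than the largest height of a link directly below it. Let $q_i$ be the number of links of height $i$, and put $q=q_1+q_2$. Then $q_2\le q_1\le\ell_A$, so $q\le2\ell_A$.

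**Step 3: a bound that is useful when $q$ is small.** We show that
$$D(T)\le(12\ell_B+q)S.\tag{8}$$

Write $\beta=\sum_{i<r}b_i$. Cut $K$ at its root and at all vertices that do not have exactly one child in $K$. This gives at most $6\ell_B$ paths. Send the cut vertices in $B$ to $0$ and those in $A$ to $1$, and map the paths using Lemma 6(1). The edges of $K$ cost at most $12\ell_B\beta$.

Continue each link of height $i\ge2$ by one link of height $i-1$ directly below it. This partitions the links into $q_1$ descending chains. Exactly $q_2$ of the chains contain more than one link.

Working downwards, map each chain to a closed walk in $[0,r]$. Its starting site $v$ has already been determined, and $v$ is odd. For a chain with more than one link, use Lemma 6(1), at edge cost at most $2\beta$. For a chain with one link, use edge $r$ if $v=r$. If $v<r$, use the cheaper of edges $v$ and $v+1$, at edge cost $2\min(b_v,b_{v+1})\le\beta$. The chains thus have total edge cost at most $(q_1+q_2)\beta=q\beta$.

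Closed walks contribute nothing to the sum on the right of (5). So the $Y$-part equals that of the rooted tree $K$. The class $B$ still has weight $\alpha$ in $K$, so this $Y$-part is
$$\alpha Y_0+(1-\alpha)Y_1\le\ell_BY_0.$$
The total cost is at most $(12\ell_B+q)S_-$, with $B$ on even sites. The symmetric construction costs at most $(12\ell_B+q)S_+$, with $B$ on odd sites. This proves (8).

By (7) and (8), the proposition holds if $\ell_A<3J$ or $q\le\Lambda$. One case remains.

**Step 4: the case $\alpha=1$ and $q>\Lambda$.**

For $1\le j\le n$, define a homomorphism $\psi_j$ as follows. Start with $A$ at $2j$ and $B$ at $2j-1$. Move one leaf of $B$ to $2j+1$. Then, working downwards, remap each link of height at most $2$ so that it takes two steps towards $0$ from its top. When $j=1$, do this only for the links of height $1$. Every link below a remapped link is also remapped, so $\psi_j$ is a homomorphism.

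Let $q''$ be the number of links of height $1$ directly below a link of height $2$, and let $q'=q-q''$. Since $q''\ge q_2$, we have $q'\le q_1$. By (5) and $\alpha=1$, the $Y$-part of $\psi_j$ is
$$\begin{cases}Y_3+q_1(Y_0-Y_2),&j=1,\\[2pt] Y_{2j+1}+q'(Y_{2j-2}-Y_{2j})+q''(Y_{2j-4}-Y_{2j-2}),&j\ge2.\end{cases}$$

Put $\delta=\pi/(k+2)$ and $c_j=\sin((n+1-j)\delta)$ for $1\le j\le n+1$, so that $c_{n+1}=0$. Consider
$$\Phi=\sum_{j=1}^nc_j\big(\operatorname{cost}(\psi_j)+\operatorname{cost}(\bar\psi_j)\big)$$
as a linear form in the $Y_v$ and $b_i$. Define
$$f_1=q_1c_1+q''c_2,\qquad f_j=q'c_j+q''c_{j+1}\quad(2\le j\le n).$$
The coefficient of $Y_{2n}$ in $\Phi$ is $-f_n\le0$. For $1\le j<n$, the coefficient of $Y_{2j}$ is $c_{n-j}-(f_j-f_{j+1})$.

Since $(n+\frac32)\delta=\pi/2$,
$$d_j:=c_j-c_{j+1}=\frac{\sin((j+1)\delta)}{\Lambda}\qquad(1\le j\le n),$$
and $d_j$ increases with $j$ in this range. Hence for $1\le j<n$,
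$$f_j-f_{j+1}\ge q'd_j+q''d_{j+1}\ge qd_j\ge\sin((j+1)\delta)=c_{n-j}.$$
So every even inner site has a nonpositive coefficient in $\Phi$. By reflection symmetry, so does every odd inner site.

The coefficients of $Y_0$ and $Y_k$ equal $f_1+c_n\le2q_1+1\le6t$. The map $\psi_j$ uses only edges among $2j-3,\dots,2j+1$. So each edge of $P_k$ is used by at most three of the $\psi_j$ and three of the $\bar\psi_j$, and each $b_i$ has coefficient at most $6t$. Thus $\Phi\le6tS$.

Finally, $\sin x\ge2x/\pi$ on $[0,\pi/2]$ gives
$$\sum_{j=1}^nc_j\ge\frac{n(n+1)}{2n+3}\ge\frac n3.$$
By (6), $D(T)\le18tS/n\le18tS/J$. ∎

## 6. The asymptotic upper bound

Fix an integer $1\le J\le n$ and a real $0<\eta<1/(2k)$. Define a probability distribution on the edges of $P_k$ by
$$\rho_i=\eta\quad(i\ne r),\qquad\rho_r=1-(k-1)\eta\ge\eta.$$
Put $\rho_0=\rho_{k+1}=0$ and $\mu(v)=(\rho_v+\rho_{v+1})/2$. Then $\mu$ is a probability distribution on the sites, and it gives mass $1/2$ to each parity class. Write $\langle f\rangle=\sum_v\mu(v)f(v)$.

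Let $T^+$ be obtained from a rooted tree $T$ by adding a new root adjacent to the old one. Then
$$U_{T^+}(v)=\min_{v'\sim v}\big(b_{\{v,v'\}}+U_T(v')\big).$$
The next lemma says that one additional edge lets us send a fraction $\eta$ of the root distribution to the best sites for $T$.

**Lemma 8.** *For every rooted tree $T$,*
$$\langle U_{T^+}\rangle\le\langle U_T\rangle+2\eta S,\qquad 
\langle U_{T^+}\rangle\le(1-\eta)\langle U_T\rangle+\tfrac{\eta}{2}D(T)+2\eta S.$$

*Proof.* Let $C$ be a parity class of sites, and let $z$ minimise $U_T$ on $C$. Define $\sigma(v)=\eta(\mathbf 1_{v=z}-2\mu(v))$ for $v\in C$, and $\sigma(v)=0$ otherwise. The partial sums $R_i=\sum_{v<i}\sigma(v)$ satisfy $|R_i|\le\eta$ and $R_0=R_{k+1}=0$. For $1\le i\le k$ put
$$\rho_i'=\begin{cases}\rho_i+R_i,&i-1\in C,\\ \rho_i-R_i,&i\in C,\end{cases}$$
and let $\rho'_0=\rho'_{k+1}=0$. Then $\rho'_i\ge0$, and
$$\rho'_v+\rho'_{v+1}=\begin{cases}2\mu(v),&v\notin C,\\(1-\eta)\,2\mu(v)+\eta\mathbf 1_{v=z},&v\in C.\end{cases}$$
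In particular $\rho'$ is a probability distribution. Also $\rho'_i\le2\eta$ for $i\ne r$, so $\sum_i\rho_i'b_i\le2\eta S$.

Choose an edge according to $\rho'$. Put the old root at its end in $C$, and the new root at its other end. This gives
$$\sum_{v\notin C}2\mu(v)U_{T^+}(v)\le(1-\eta)\sum_{v\in C}2\mu(v)U_T(v)+\eta U_T(z)+2\eta S.$$
Averaging over the two choices of $C$ proves the second inequality. Using $\rho$ in place of $\rho'$ proves the first. ∎

Put
$$M=k+\left\lceil\eta^{-1}\ln(1/\eta)\right\rceil,\qquad\kappa=\Lambda+42J+\frac{18M}J.$$

**Lemma 9.** *Every rooted tree $T$ with at least $M$ edges satisfies*
$$\langle U_T\rangle\le\big(\kappa/2+2\eta\,e(T)\big)S.$$

*Proof.* Define
$$g(T)=\langle Y\rangle-\langle U_T\rangle+2\eta S\,e(T),\qquad\Delta=\langle Y\rangle-\kappa S/2.$$
We must show that $g(T)\ge\Delta$.

Let $T_x$ be the subtree consisting of $x$ and its descendants, rooted at $x$. Once the site of the root is fixed, the branches at the root can be optimised independently. So by (5),
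$$g(T)=\sum_{x\text{ child of the root}}g\big((T_x)^+\big).\tag{9}$$
This includes the one-vertex tree, for which $g=0$. Lemma 8 gives, for every rooted tree $T$,
$$g(T^+)\ge g(T),\qquad g(T^+)\ge(1-\eta)g(T)+\eta\big(\langle Y\rangle-D(T)/2\big).\tag{10}$$

By (9) and the first inequality in (10), $g$ is nonnegative and $g(T)\ge g(T_x)$ for all $x$. We may therefore assume that $\Delta>0$. Passing to a subtree, we may also assume that $e(T_x)<M$ for every $x\ne o$.

Proposition 7 now gives $D(T_x)\le\kappa S$ for every $x\ne o$. Iterating (9) and the second inequality in (10), we get
$$g(T)\ge\theta\Delta,\qquad\text{where}\quad\theta=\sum_{x\ne o}\eta(1-\eta)^{\operatorname{depth}(x)-1}.$$

Suppose first that some depth in $\{1,\dots,k\}$ contains two vertices. Set one of them aside. The depths of the remaining non-root vertices still form an initial interval of the positive integers. So the $i$-th smallest of these depths, counted with multiplicity, is at most $i$. Thus
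$$\theta\ge\eta(1-\eta)^{k-1}+1-(1-\eta)^{M-1}\ge1,$$
because $(1-\eta)^{M-k}\le\eta$. Hence $g(T)\ge\Delta$.

Otherwise $T$ consists of a path of length $k$ from the root to a vertex $x$, followed by $T_x$. By Lemma 6, this path can join any two sites of opposite parity at edge cost at most $2S$. Therefore
$$\langle U_T\rangle\le2S+D(T_x)/2\le(2+\kappa/2)S.$$
This suffices, since $\eta\,e(T)\ge\eta M\ge\ln(1/\eta)\ge1$. ∎

**Completion of the proof of Theorem 1.** Let $H$ be a tree with $m\ge3M$ edges. Root it anywhere, and take a lowest vertex $x$ with $e(H_x)\ge M$. Each branch below $x$, including its edge to $x$, has at most $M$ edges. So some union $T_1$ of these branches has between $M$ and $2M$ edges. The remaining edges form a tree $T_2$ with at least $M$ edges, which meets $T_1$ only in $x$.

Root both trees at $x$. Their weights at $x$ add up to $2-\deg_Hx$, and every other vertex $y$ has weight $2-\deg_Hy$. By Lemma 9, the least cost of a homomorphism $H\to P_k$ is
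$$\min_v\big(U_{T_1}(v)+U_{T_2}(v)\big)\le\langle U_{T_1}\rangle+\langle U_{T_2}\rangle\le(\kappa+2\eta m)S.$$
This is at most $(m/k)S$ whenever $m\ge k\kappa/(1-2\eta k)$. Neither $M$ nor $\kappa$ depends on the landscape, so Lemma 4 gives
$$N(k)\le\max\left\{3M,\ \left\lceil\frac{k\kappa}{1-2\eta k}\right\rceil\right\}.$$

For large $k$, take $\eta=k^{-4/3}$ and $J=\lfloor k^{2/3}\rfloor$. Then $M=O(k^{4/3}\log k)$ and $\kappa=k/\pi+O(k^{2/3}\log k)$. Hence
$$N(k)\le\frac{k^2}\pi+O(k^{5/3}\log k).$$
Together with (2), (4) and $N(1)=1$, this proves Theorem 1. ∎

We have not optimised the error term, and the exact value of $N(k)$ for odd $k\ge5$ is not determined here.
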